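# Identifying codes in line graphs and in graphs of given maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucaud, Klasing, Kosowski and Raspaud conjectured that every connected twin-free graph of order $n$ and maximum degree $\Delta$ has an identifying code of size at most $n-n/\Delta+c$, for an absolute constant $c$. Foucaud, Gravier, Naserasr, Parreau and Valicov verified this for line graphs of graphs of average degree at least 5. We prove the conjecture for all graphs, with the optimal constant $c=3/2$, and with $c=1$ when $\Delta\ge 3$. We also improve their bound $2n-5$ on the edge-identifying code number of a connected graph of order $n\ge 6$ to $2n-6$, which is tight for every such $n$.

## 1. Introduction

All graphs are finite and simple, and $N[v]$ denotes the closed neighbourhood of a vertex $v$. The following notion is due to Karpovsky, Chakrabarty and Levitin [10].

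**Definition 1.** A set $C\subseteq V(G)$ is an *identifying code* of $G$ if the sets $N[v]\cap C$, for $v\in V(G)$, are nonempty and pairwise distinct.

Two vertices with the same closed neighbourhood are *twins*. Identifying codes exist precisely in twin-free graphs, and $\gamma^{\mathrm{ID}}(G)$ denotes the least size of one. Our subject is the following conjecture.

**Conjecture 2** ([7])**.** *There is a constant $c$ such that every connected twin-free graph $G$ of order $n$ and maximum degree $\Delta\ge2$ satisfies $\gamma^{\mathrm{ID}}(G)\le n-\frac n\Delta+c$.*

For general graphs, a bound $n-n/\Theta(\Delta^5)$ was obtained in [6]. Foucaud and Perarnau [8] improved it to $n-n/\Theta(\Delta^3)$, and to $n-n/\Theta(\Delta)$ for regular graphs and graphs of bounded clique number. Chakraborty, Foucaud, Henning and Lehtilä proved the conjecture for trees [3] and then for triangle-free graphs [4].

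Line graphs were treated by Foucaud, Gravier, Naserasr, Parreau and Valicov [5]. A graph $H$ is *pendant-free* if its line graph $\mathcal L(H)$ is twin-free. This means that no two vertices of degree 1 have a common neighbour and no triangle has two vertices of degree 2. The *edge-identifying code number* of $H$ is $\gamma^{\mathrm{EID}}(H)=\gamma^{\mathrm{ID}}(\mathcal L(H))$.

**Theorem 3** ([5])**.** *Every pendant-free graph $H$ of order $n\ge5$ satisfies $\gamma^{\mathrm{EID}}(H)\le 2n-5$. Consequently, Conjecture 2 holds for $\mathcal L(H)$ when $H$ has average degree at least 5.*

We improve both assertions. The first of our results settles Conjecture 2.

**Theorem 4.** *Let $G$ be a connected twin-free graph of order $n$, minimum degree $\delta$ and maximum degree $\Delta\ge3$. Then*
$$\gamma^{\mathrm{ID}}(G)\le n-\frac{n-\delta}{\Delta}\le n-\frac n\Delta+1 .$$

**Theorem 5.** *Every connected pendant-free graph $H$ of order $n\ge6$ satisfies $\gamma^{\mathrm{EID}}(H)\le 2n-6$.*

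Section 2 sets up a way of building a code step by step. Theorem 4 is proved in Section 3, and Theorem 5 in Section 4.

## 2. Preliminaries

We identify a vertex set $K$ with the subgraph it induces, and write $N_K[v]=N[v]\cap K$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. The *trace* of $v$ on $X$ is $N[v]\cap X$. A vertex *separates* $u$ and $v$ if it lies in exactly one of $N[u]$ and $N[v]$.

For $X\subseteq K$, let $g(K,X)$ be the number of distinct nonempty traces on $X$ of vertices of $K$, minus $|X|$. Put $g(K)=\max_X g(K,X)$. Clearly $g(K')\le g(K)$ when $K'\subseteq K$. The next lemma is the usual argument for Bondy's theorem [2]; versions for identifying codes appear in [4, 6].

**Lemma 6.** *Every $X\subseteq K$ extends to a set $X'\subseteq K$ that dominates $K$, separates all pairs that are not twins in $K$, and satisfies $g(K,X')\ge g(K,X)$. If $K$ is twin-free, then $\gamma^{\mathrm{ID}}(K)=|K|-g(K)$.*

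*Proof.* Adding an undominated vertex, or a vertex separating two vertices with equal traces, increases the number of nonempty traces. An identifying code $C$ has $g(K,C)=|K|-|C|$. ∎

The same extension argument applies to the quantities $\mathrm{val}$ and $\rho$ defined below.

Line graphs show how the lemma is used. Start from any vertex of a connected line graph, and repeatedly add an undominated vertex $x$ adjacent to a dominated vertex $a$. The resulting set $X$ is independent and satisfies $n\le\Delta|X|+1$. As there is no induced $K_{1,3}$, the final trace of $a$ consists of $x$ and one earlier vertex. Hence $g\ge |X|-1$, which already gives Conjecture 2 for line graphs. In a general graph one vertex $a$ may have to serve many vertices $x$, and we need a finer count.

Until the end of the proof of Theorem 4, **we fix $\Delta\ge3$ and a twin-free graph $G$ of maximum degree at most $\Delta$**. All vertex sets lie in $G$. The *deficiency* of $K$ is
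$$j(K)=|K|-\Delta g(K).$$

**Definition 7.** A *position* $\pi$ consists of a vertex set $U$ and a family of disjoint nonempty sets outside $U$, called *blocks*. Let $D$ be the union of the blocks, and let $\partial$ be the set of vertices of $D$ with a neighbour in $U$. We require:

- **(C1)** every component of $U$ has a neighbour in $D$;
- **(C2)** any two vertices of $U$ are separated by a vertex of $U\cup D$;
- **(C3)** for every block $T$, some vertex of $G$ outside $U\cup\partial$ is adjacent to all vertices of $T\cap\partial$.

One should think of $U$ as the vertices not yet dominated, and of a block as a set of dominated vertices not yet told apart. By (C3),
$$|N[a]\cap(U\cup\partial)|\le\Delta\qquad\text{for all }a\in\partial. \tag{1}$$

A set $X\subseteq U\cup D$ partitions each block, and also $U\cap N[X]$, according to traces on $X$. The parts are the *classes* of $X$. Let $\mathrm{val}(\pi)$ be the maximum, over all $X$, of the number of classes minus $|X|$.

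A vertex of $D\setminus\partial$ is an *anchor*. A block is *anchored* if it contains an anchor, and *loose* otherwise. The *weight* $w(T)$ is $\Delta$ if $T$ is anchored, and $\min(|T|,\Delta-1)$ if $T$ is loose. The *weight* and the *excess* of $\pi$ are
$$W(\pi)=|U|+\sum_T w(T),\qquad e(\pi)=\Delta\,\mathrm{val}(\pi)-W(\pi).$$
We shall prove that the excess is never negative, using two operations.

*Deleting* vertices from a position does not increase $\mathrm{val}$ and preserves (C3). Deleting a whole block decreases $\mathrm{val}$ by at least 1.

*Probing* a set $X\subseteq U\cup D$ gives the position $\pi+X$ in which $U$ is replaced by $U\setminus N[X]$ and the blocks are the classes of $X$. Conditions (C1)–(C3) persist; for a new block inside $U$, any vertex of its trace serves in (C3). Old anchors remain anchors, and all vertices of $X$ become anchors. Define the *profit* of the probe by $\mathrm{pr}(X)=W(\pi+X)-W(\pi)-\Delta|X|$. Since $\mathrm{val}(\pi)\ge\mathrm{val}(\pi+X)-|X|$, we have
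$$e(\pi)\ge e(\pi+X)+\mathrm{pr}(X). \tag{2}$$

A new block with at most $\Delta-1$ vertices weighs at least its size, so it causes no loss of weight. By (1), this applies to every new block inside $U\cap N(a)$ with $a\in\partial$.

For an old block $T$, let $\mathrm{inc}(T)$ be the total weight of the blocks into which the probe splits $T$, minus $w(T)$. The following is immediate from the definition of $w$.

**Lemma 8.** *We always have $\mathrm{inc}(T)\ge0$. Suppose that $T'\subseteq T$ is an anchored block after the probe.*

- *(a) If $T$ had an anchor outside $T'$, then $\mathrm{inc}(T)\ge\Delta$, with strict inequality if $T$ splits into three or more blocks.*
- *(b) If $T$ was loose, then $\mathrm{inc}(T)\ge\Delta-|T'|$.*

Given $a\notin K$ and $Y\subseteq K$, consider the distinct traces on $Y+a$ of vertices of $K$. Let $\rho(Y)$ be the number of those that meet $Y$, minus $|Y|$.

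**Lemma 9.** *Let $K$ be a component of $U$, and let $a$ be a vertex of a block $T$.*

- *(a) If $Y\subseteq K$ dominates $K$ and $g(K,Y)=g(K)$, then $\mathrm{pr}(Y)\ge-j(K)$.*
- *(b) If $Y\subseteq K$ dominates $K$, then $\mathrm{pr}(Y+a)\ge\Delta\rho(Y)-|K|+\mathrm{inc}(T)-\Delta$.*
- *(c) Let $q,q'$ lie both in $U$, or both in one block other than $T$. Suppose that $N[q]\cap U=N[q']\cap U$ and that $a$ separates $q$ and $q'$. Then $\mathrm{pr}(\{a,x\})\ge\mathrm{inc}(T)-\Delta$ for each $x\in\{q,q'\}$.*

*Proof.* In (a) and (b), the component $K$ splits into $g(K)+|Y|$ and $\rho(Y)+|Y|$ anchored blocks respectively. The other neighbours of $a$ in $U$ cause no loss.

In (c), the vertices $q$ and $q'$ become anchors of different blocks. If they were in $U$, these two blocks partition $N[q]\cap U$. This set has at most $\Delta$ vertices, since one of $q,q'$ is adjacent to $a$. If they were in a block, then $\mathrm{inc}$ of that block is at least $\Delta$. In both cases the weight outside $T$ grows by at least $\Delta$, as the remaining new blocks cause no loss. ∎

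A *base* of a block $T$ is an inclusionwise minimal set $B\subseteq T$ such that (C1) and (C2) survive the deletion of $T\setminus B$. Put $D_B=(D\setminus T)\cup B$. By minimality, every $a\in B$ has at least one of the following:

- a *private component*, that is, a component of $U$ whose only neighbour in $D_B$ is $a$;
- a *private pair*, that is, two vertices of $U$ separated by $a$ and by no other vertex of $U\cup D_B$.

The vertex $a$ separates all twins of each of its private components. Its private pairs are disjoint, and each contains exactly one neighbour of $a$. The two vertices of a private pair are twins in $(U\cup D_B)-a$. Hence, if one of them is deleted, the other takes over its role in (C1) and (C2).

## 3. Upper bounds in terms of the maximum degree

We prove the following two statements together, by induction on $k$.

- $\mathsf P_k$: every position with $|U|\le k$ has $e(\pi)\ge0$.
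- $\mathsf Q_k$: every connected twin-free $K$ with $2\le|K|\le k$ satisfies $j(K)<|N_K[y]|$ for all $y\in K$.

Statement $\mathsf P_0$ holds because all blocks are anchored when $U=\emptyset$. Statements $\mathsf Q_0$ and $\mathsf Q_1$ are vacuous.

Let $K$ be connected and twin-free, and let $\emptyset\ne X\subseteq K$. We write $\pi_K(X)$ for the position with $U=K\setminus N[X]$ whose blocks are the sets of vertices of $K\cap N[X]$ with equal traces on $X$. Some $Y$ with $X\subseteq Y\subseteq K$ satisfies
$$g(K,Y)\ge\mathrm{val}(\pi_K(X))-|X|. \tag{3}$$

**Lemma 10.** *Assume $\mathsf P_{k-1}$, and let $K$ be connected with $|K|\le k$.*

- *(a) If $K$ is twin-free and $v\in K$, then some $Y\subseteq K$ containing $v$ has $\Delta g(K,Y)\ge|K|-|N_K[v]|$.*

*Now let $a\notin K$ have exactly $d$ neighbours in $K$, where $1\le d\le\Delta-1$, and suppose that $a$ separates all twins of $K$.*

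- *(b) For each neighbour $v\in K$ of $a$, some $Y\subseteq K$ containing $v$ dominates $K$ and has $\Delta\rho(Y)\ge|K|-d$.*
- *(c) There is $Y\subseteq K$ such that $Y+a$ dominates $K$ and the vertices of $K$ have at least $|Y|+|K|/\Delta$ distinct traces on $Y+a$.*

*Proof.* The position $\pi_K(\{v\})$ has weight $|K|-|N_K[v]|+\Delta$, so (a) follows from (3).

The position with $U=K\setminus N(a)$ and the single block $K\cap N(a)$ has weight at least $|K|$. This gives (c).

For (b), probe in this position a maximal independent subset $I$ of $K\cap N(a)$ containing $v$. The vertices of $I$ become anchors of distinct blocks inside $N(a)$, and the blocks outside $N(a)$ cause no loss. The new weight is therefore at least $|K|-d+\Delta|I|$. By $\mathsf P_{k-1}$, some $Y\supseteq I$ has at least $|Y|+(|K|-d)/\Delta$ classes in the original position. Their traces all meet $Y$, since $I$ dominates $K\cap N(a)$. Finally, extend $Y$ to dominate $K$. ∎

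**Lemma 11.** *Assume $\mathsf P_{k-1}$ and $\mathsf Q_k$. Let $K,a,d$ be as in Lemma 10(b), with $j(K)\ge1$. Then one of the following holds.*

- *(i) $j(K)\le d$, and some dominating set $Y$ of $K$ with $g(K,Y)=g(K)$ contains a neighbour of $a$.*
- *(ii) Some dominating set $Y$ of $K$ contains a neighbour $v$ of $a$ and has $\Delta\rho(Y)-|K|\ge\Delta+1-|N_K[v]|$.*
- *(iii) $|K|=2$, and the unique neighbour $v\in K$ of $a$ has $\rho(\{v\})=1$.*

*In cases (ii) and (iii), the set in question has $\Delta\rho-|K|\ge1$.*

*Proof.* The twins of $K$ form $s\ge0$ disjoint pairs. Delete from each pair the vertex not adjacent to $a$. This gives a connected twin-free graph $\bar K$. Choose a neighbour $v\in K$ of $a$, belonging to one of the pairs if $s\ge1$. Note that $|N_K[v]|\le\Delta$.

Suppose that $s\ge2$. Apply Lemma 10(a) to $\bar K$ and $v$, and extend the resulting set to an identifying code $Y$ of $\bar K$. Then $\rho(Y)=g(\bar K,Y)+s$, so
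$$\Delta\rho(Y)-|K|\ge(\Delta-1)s+1-|N_K[v]|.$$
This gives (ii).

Now let $s\le1$, so that $|\bar K|-|N_{\bar K}[v]|=|K|-|N_K[v]|$. Lemma 10(a), applied to $\bar K$, gives a set $Y\ni v$ with
$$\Delta g(K,Y)\ge|K|-\Delta>\Delta(g(K)-1).$$
Thus $g(K,Y)=g(K)$. By Lemma 6, (i) holds if $j(K)\le d$.

Assume that $j(K)>d$. If $|\bar K|=1$, then $|K|=2$ and (iii) holds. Otherwise $\mathsf Q_k$, applied to $\bar K$, gives $j(K)\le|N_K[v]|-1$. The set of Lemma 10(b) has $\Delta\rho(Y)\ge|K|-d>\Delta g(K)$, and hence $\rho(Y)\ge g(K)+1$. Therefore $\Delta\rho(Y)-|K|\ge\Delta-j(K)$, which gives (ii). ∎

**Lemma 12.** *Assume $\mathsf P_{k-1}$ and $\mathsf Q_k$. Let $\pi$ be a position with $|U|\le k$, and let $B$ be a base of an anchored block $T$. If some $a\in B$ has a private component of positive deficiency, then $e(\pi)\ge1$.*

*Proof.* If such a component satisfies (ii) or (iii) of Lemma 11, probe $Y+a$ for the set $Y$ given there. This separates $a$ from the anchors of $T$. The profit is at least 1 by Lemmas 8(a) and 9(b), and (2) applies.

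Otherwise, every private component $K$ of $a$ has $j(K)\le|K\cap N(a)|$. In each of them choose a dominating set attaining $g(K)$, in such a way that the union $Y$ of these sets contains a neighbour of $a$. Probe $Y$. The block $T'$ now containing $a$ contains no anchor of $T$, and by privacy it contains no other vertex of $B$.

Let $S$ be the set of neighbours of $a$ that belong to private pairs of $a$ outside its private components. Delete $T'$ and $S$. The vertices of $D_B-a$ remain, so the result is a position $\pi'$ with smaller $U$. We have
$$\mathrm{val}(\pi)\ge\mathrm{val}(\pi')+1-|Y|,\qquad W(\pi')\ge W(\pi)+\Delta|Y|-\sum_K j(K)-|S|,$$
where the sum is over the private components of $a$. By (1), $\sum_K j(K)+|S|\le|N(a)\cap U|\le\Delta-1$. Hence $e(\pi)\ge e(\pi')+1\ge1$. ∎

We can now carry out the two induction steps.

**Proposition 13.** *For $k\ge2$, $\mathsf P_{k-1}$ and $\mathsf Q_{k-1}$ imply $\mathsf Q_k$.*

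*Proof.* Let $K$ be connected and twin-free of order $k$. All neighbourhoods in this proof are taken in $K$. Suppose that $\Delta g(K)\le k-p$, where $p=|N[y]|$ for some $y\in K$. For nonempty $X\subseteq K$, put
$$\phi(X)=W(\pi_K(X))-\Delta|X|-(k-p).$$
By (3), $\phi(X)+e(\pi_K(X))\le0$, so $\mathsf P_{k-1}$ gives $\phi(X)\le0$. Call $X$ *tight* if $\phi(X)=0$. In that case $\pi_K(X)$ has excess 0, no probe in it has positive profit, and a probe of profit 0 leads to another tight set. The set $\{y\}$ is tight.

**Claim 1.** *Let $X$ be tight. Let $T$ be a block of $\pi_K(X)$ with $z\in T\subseteq N[z]$ for some $z\in X$, and let $a$ belong to a base of $T$. Then $T\subseteq N[a]$. Moreover, there is a probe $Z=Y+a$ of profit 0 with $\mathrm{inc}(T)=\Delta$, in which $Y$ contains a neighbour of $a$ and is either one vertex of a private pair of $a$ or a dominating set of a private component of $a$.*

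If $a$ has a private pair, let $Y$ consist of the neighbour of $a$ in that pair. Otherwise $a$ has a private component $K'$. Lemma 12 gives $j(K')\le0$ and Lemma 9(a) gives $j(K')\ge0$, so $\Delta$ divides $|K'|$. The set $Y$ of Lemma 10(b) then satisfies $\Delta\rho(Y)\ge|K'|$, because $d\le\Delta-1$.

In both cases Lemma 9 gives $\mathrm{pr}(Z)\ge\mathrm{inc}(T)-\Delta$, and $Z$ separates $a$ from the anchor $z$. By Lemma 8(a), the profit is 0, $\mathrm{inc}(T)=\Delta$, and $T$ splits into only two blocks. A vertex of $T\setminus N[a]$ would lie in a third block. This proves the claim.

**Claim 2.** *In $\pi_K(\{y\})$, the base of $N[y]$ is $N(y)$. Consequently, $N[y]$ is a clique.*

The graph $K$ is connected and not complete, so it contains an induced path on three vertices. The two ends of this path show that $g(K)\ge1$. Hence $k>p$.

Suppose that some $b\in N(y)$ is outside a base. Then $K-b$ is connected, and all its twins lie in $N[y]$. Keep one vertex from each class of twins of $K-b$, including $y$. Applied to the resulting graph, $\mathsf Q_{k-1}$ gives $\Delta g(K)>k-p$, a contradiction. The second assertion follows from Claim 1.

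**Claim 3.** *For each $b\in N(y)$, the set $A_b=N(b)\setminus N[y]$ is a nonempty clique. Each $v\in A_b$ has $|N[v]\setminus N[y]|=\Delta$, so $b$ is its only neighbour in $N[y]$.*

The set $A_b$ is nonempty by Claim 2. Suppose that $v,v'\in A_b$ are nonadjacent, and take $X=\{b,v,v'\}$. Then $y,b,v,v'$ are anchors of four blocks that partition $N[b]$, and every other block has at most $\Delta-1$ vertices. This gives $\phi(X)\ge\Delta+p-|N[b]|\ge1$, a contradiction.

So $A_b$ is a clique, and probing $v$ in $\pi_K(\{y\})$ makes $b$ an anchor separated from $y$. The profit is at least $\Delta-|N[v]\setminus N[y]|$. It cannot be positive, and the claim follows.

**Claim 4.** *$p=2$.*

Suppose that $y$ has two neighbours $b,b'$, and let $Z,Z'$ be their probes from Claim 1. By Claim 3 and privacy, $b'$ is still in the block of $y$ after probing $Z$. The private component used by $Z'$ is untouched, or the private pair used by $Z'$ is still unseparated. Lemmas 8(a) and 9 therefore show that $Z'$ still has nonnegative profit. So $X=\{y\}\cup Z\cup Z'$ is tight.

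However, Claims 2 and 3 give $N[y]=N[b]\cap N[b']$. Hence $\pi_K(X-y)=\pi_K(X)$, and $\phi(X-y)=\Delta$. This contradiction proves the claim.

Let $N(y)=\{b\}$, take $v\in A_b$, and put $P=N[v]-b$. Then $|P|=\Delta$. The set $\{y,v\}$ is tight, with blocks $\{y\}$, $\{b\}$ and $P$.

Suppose first that $K=P\cup\{y,b\}$. Every vertex of $A_b$ has degree $\Delta$, so its closed neighbourhood is $P+b$. As $K$ is twin-free, $A_b=\{v\}$. The set $P-v$ has at least two vertices and contains no twins, so it contains nonadjacent vertices $c,c'$. Then $y,b,v,c,c'$ have distinct nonempty traces on $\{b,v,c\}$. Thus $g(K)\ge2$, contrary to $\Delta g(K)\le k-2=\Delta$.

Otherwise, the set $U$ of $\pi_K(\{y,v\})$ is nonempty, so $P$ has a nonempty base. Take $c$ in this base, and let $Z$ be its probe from Claim 1. Since $P\subseteq N[c]$, we have $N[c]=P+u$ for some $u\in Z\cap U$. In particular, $c\notin A_b$. Probing $u$ alone makes $c$ an anchor, with profit at least $\Delta-|N[u]\cap U|$. Hence $c$ is the only neighbour of $u$ in $P$.

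There is a vertex $c'\in P\setminus(A_b+c)$. Indeed, otherwise $A_b=P-c$ would have at least two vertices, all with closed neighbourhood $P+b$.

Compare the tight set $X_1=\{y,v\}\cup Z$ with $X_2=\{b,v\}\cup Z$. They have the same size, dominate the same vertices, and give the same blocks outside $P$. For $X_1$, the blocks inside $P$ have total weight $2\Delta$, by Claim 1. For $X_2$, the vertices $v,c,c'$ lie in three different blocks inside $P$, and $v$ and $c$ are anchors. So $\phi(X_2)\ge1$, a final contradiction. ∎

**Proposition 14.** *For $k\ge1$, $\mathsf P_{k-1}$ and $\mathsf Q_k$ imply $\mathsf P_k$.*

*Proof.* Suppose that $e(\pi)<0$ and $|U|=k$, and choose $\pi$ with $|D|$ minimum. By (2), every probe that dominates a vertex of $U$ has negative profit. By Lemma 9(a), all components of $U$ have positive deficiency.

Take a block $T$ and a base $B$ of $T$. The base is nonempty, since otherwise deleting $T$ would give a smaller counterexample. Suppose that $T$ is anchored. Then Lemma 12 excludes private components. Probing a vertex of $B$ together with its neighbour in a private pair has nonnegative profit, by Lemmas 8(a) and 9(c), so private pairs are excluded too. Hence $T$ is loose, and $T\subseteq\partial$.

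**Case 1: some $a\in B$ has a private component $K$.** Put $d=|K\cap N(a)|$.

Suppose that $j(K)\le d$, and probe $Y+a$ with $Y$ as in Lemma 10(c). Since $|K|/\Delta>g(K)$, at least $|Y|+g(K)+1$ blocks meet $K$, and they are all anchored. The vertices leaving $U$ are those of $K$ and the $m$ other neighbours of $a$ in $U$. By Lemma 8(b) and (1),
$$\mathrm{pr}(Y+a)\ge\Delta-j(K)-m-|T\cap N[a]|\ge\Delta-d-m-|T\cap N[a]|\ge0,$$
a contradiction.

So (ii) or (iii) of Lemma 11 holds. Probe $Y+a$ for the set $Y\ni v$ given there, and let $T'\subseteq N[a]\cap N(v)$ be the resulting block of $a$. Lemmas 8(b) and 9(b) give
$$\mathrm{pr}(Y+a)\ge\Delta\rho(Y)-|K|-|T'|. \tag{4}$$
In case (ii) the right side is nonnegative, because $|T'|+|N_K[v]|\le\Delta+1$.

Thus $K=\{v,v'\}$, and (4) forces $|T'|\ge\Delta-1$. Let $z$ be the vertex given by (C3) for $T$. The degree bound yields $N[a]=T'\cup\{v,z\}$ and $N(v)=T'+v'$. Take $a'\in T'-a$. It is adjacent to $v$ and $z$ and is not a twin of $a$ in $G$, so it is nonadjacent to some other vertex of $T'$.

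If $a'$ is not adjacent to $v'$, probe $\{a',v\}$. Otherwise probe $\{a,v'\}$. In either case $\rho=1$, and the block of the probed vertex of $T$ is a proper subset of $T'$. It has at most $\Delta-2$ vertices, so the estimate (4) for this probe gives nonnegative profit. This is a contradiction.

**Case 2: no vertex of $B$ has a private component.** Each $a\in B$ then has a private pair $\{q_a,q'_a\}$, where $q_a$ is the neighbour of $a$. Fix $b\in B$ and delete $T\setminus B$. From now on, let $W^*$ be the weight computed with the block containing $b$ counted as $\Delta$. Initially $W^*\ge W(\pi)+1$, since $T$ was loose.

As long as the block of $b$ contains another vertex $a$, probe $\{a,x\}$, where $x\in\{q_a,q_a'\}$ separates $a$ from $b$. Such an $x$ exists, because $a$ separates $q_a$ and $q'_a$ while $b$ does not. No earlier probe has separated $q_a$ and $q_a'$, so Lemma 9(c) applies. The block of $b$ is replaced by blocks that include two of weight $\Delta$. Hence $W^*$ grows by at least $2\Delta$, while $\mathrm{val}$ grows by at most 2. We end with a position $\pi_1$ in which $\{b\}$ is a block and
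$$e(\pi)\ge\Delta\,\mathrm{val}(\pi_1)-W^*(\pi_1)+1. \tag{5}$$

Let $U_1$ be the set $U$ of $\pi_1$. Let $S$ consist of $q_b$ and of the neighbour of $b$ in each private pair of $b$ contained in $U_1$. Put $s=|S|\ge1$, and delete $b$ and $S$ to obtain $\pi_2$.

Every component of $U_1$ either is adjacent to a vertex that has left $U$, or is an original component and so has a neighbour in $D_B-b$. Each vertex of $S$ leaves its partner behind. Hence $\pi_2$ satisfies (C1) and (C2). Its set $U$ has fewer than $k$ vertices, so $e(\pi_2)\ge0$. Also,
$$W(\pi_2)\ge W^*(\pi_1)-\Delta-s.$$

Take a set $X$ attaining $\mathrm{val}(\pi_2)$ that dominates and separates all vertices of $U_1\setminus S$. In $\pi_1$, each vertex of $S$ lies in the same class of $X$ as its partner, and these $s$ classes are distinct. Adding $b$ to $X$ splits each of them, and the block $\{b\}$ gives one more class. Therefore $\mathrm{val}(\pi_1)\ge\mathrm{val}(\pi_2)+s$. By (5),
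$$e(\pi)\ge e(\pi_2)+\Delta s-\Delta-s+1=e(\pi_2)+(\Delta-1)(s-1)\ge0,$$
a contradiction. ∎

*Proof of Theorem 4.* By Propositions 13 and 14, $\mathsf Q_k$ holds for all $k$. Applied to $G$ and a vertex of minimum degree, it gives $n-\Delta g(G)\le\delta$. The theorem follows from Lemma 6. ∎

Twin-free paths and cycles satisfy $\gamma^{\mathrm{ID}}\le(n+3)/2$, with equality for odd cycles of length at least 7 [1, 9]. This covers the case $\Delta=2$.

**Corollary 15.** *Conjecture 2 holds with $c=3/2$, and with no smaller constant. For $\Delta\ge3$ it holds with $c=1$.*

Stars attain the first bound of Theorem 4. The coefficient of $n$ cannot be improved for any $\Delta\ge3$: if every edge of a connected $\Delta$-regular graph is subdivided once, the line graph of the result has $\gamma^{\mathrm{ID}}=n-n/\Delta$ [5].

We do not determine the best additive constant for each fixed $\Delta\ge3$. The sharper bound $\lceil n-n/\Delta\rceil$ was conjectured in [6] for $\Delta\ge3$. Theorem 4 proves it for all non-regular graphs, and for regular graphs whose order is not divisible by $\Delta$. In the remaining case our bound exceeds it by one.

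## 4. Upper bounds for line graphs

Theorem 4 removes the need for a density hypothesis on line graphs.

**Corollary 16.** *If $H$ is connected and pendant-free with $m$ edges, and $\Delta=\Delta(\mathcal L(H))\ge3$, then $\gamma^{\mathrm{EID}}(H)\le m-\frac m\Delta+1$.*

For dense graphs, the bound in terms of the order of $H$ is stronger. We obtain it by applying Lemma 6 to a spanning tree.

*Proof of Theorem 5.* Let $F$ be a spanning tree of $H$ with the largest possible number $\iota$ of non-leaves. Leaves always refer to $F$, and a *support* is the neighbour in $F$ of a leaf. Call a support *bad* if it has degree 2 in $F$ and its two neighbours in $F$ are adjacent in $H$. Let $\sigma$ be the number of supports that are not bad.

Every edge of $H$ has a nonempty trace on $E(F)$. Two disjoint edges cannot have the same trace, since their four ends would form a component of $F$. If $xu$ and $xv$ have the same trace, then all edges of $F$ at $u$ or $v$ belong to $\{xu,xv,uv\}$. So either $u$ and $v$ are leaves with support $x$, or one of them is a leaf and the other is its bad support.

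There are $n-\iota$ leaves, so the number of distinct traces is at least $|E(H)|-(n-\iota)+\sigma$. Lemma 6 gives
$$\gamma^{\mathrm{EID}}(H)\le2n-1-\iota-\sigma.$$
We may therefore assume that $\iota+\sigma\le4$.

If two leaves are adjacent in $H$, then both their supports have degree 2 in $F$. Otherwise, reattaching one leaf to the other would increase $\iota$. Since $H$ is pendant-free, we deduce:

$(*)$ if a support has two or more leaves, one of them is adjacent in $H$ to another non-leaf.

This excludes $\iota=1$. Suppose that $\iota=2$, with non-leaves $a,b$. We may assume that $a$ has at least two leaves, and by $(*)$ one of them, $l$, is adjacent to $b$. Replacing $ab$ by $lb$ increases $\iota$, a contradiction.

Suppose that $\iota=3$, with the non-leaves forming a path $axb$. As $\sigma\le1$, we may assume that $a$ is bad, with leaf $l$. One of $a,l$ has a neighbour $z$ outside the triangle $alx$. Their roles in $F$ can be exchanged, so assume that it is $l$. Each of the following cases produces four non-leaves.

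- If $z$ is a leaf, then it is the only leaf of $b$, and $x$ has a leaf because $n\ge6$. Replace $xb$ by $lz$.
- If $z=b$ and $x$ has a leaf, replace $xb$ by $lb$.
- If $z=b$ and $x$ has no leaf, then $b$ has at least two leaves. By $(*)$, one of them, $l'$, is adjacent to $a$ or $x$. Take a path through the triangle $alx$ ending at that vertex, continue through $l'$ to $b$, and keep the other leaves of $b$.

Thus $\iota=4$ and $\sigma=0$. Then $F$ is either a path on six vertices or a claw with each edge subdivided once.

In the second case, $H$ contains three triangles sharing a vertex. Being pendant-free, it has an edge joining two of them away from that vertex. So $H$ has a Hamiltonian path, which has five non-leaves, a contradiction.

In the first case, write $F=v_1\dots v_6$. Then $v_1v_2v_3$ and $v_4v_5v_6$ are triangles. Since $H$ is pendant-free, each of $\{v_1,v_2\}$ and $\{v_5,v_6\}$ has a neighbour in the other triangle. Together with $v_3v_4$, this provides two disjoint edges between the triangles, and hence a Hamiltonian cycle. Two edges with equal traces on this cycle would have their three or four ends forming a component of it. So its $6=2n-6$ edges form an identifying code of $\mathcal L(H)$. ∎

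It is shown in [5] that $\gamma^{\mathrm{EID}}(K_{2,n-2})=2n-6$ and that $\gamma^{\mathrm{EID}}(K_5)=5$. Theorem 5 is therefore tight for every $n\ge6$, and it does not extend to $n=5$.

## References

[1] N. Bertrand, I. Charon, O. Hudry, A. Lobstein, Identifying and locating-dominating codes on chains and cycles, *European J. Combin.* 25 (2004) 969–987.

[2] J. A. Bondy, Induced subsets, *J. Combin. Theory Ser. B* 12 (1972) 201–202.

[3] D. Chakraborty, F. Foucaud, M. A. Henning, T. Lehtilä, Identifying codes in graphs of given maximum degree: Characterizing trees, *Discrete Math.* 349 (2026) 114826.

[4] D. Chakraborty, F. Foucaud, M. A. Henning, T. Lehtilä, Identifying codes in triangle-free graphs of bounded maximum degree, arXiv:2403.17877.

[5] F. Foucaud, S. Gravier, R. Naserasr, A. Parreau, P. Valicov, Identifying codes in line graphs, *J. Graph Theory* 73 (2013) 425–448; arXiv:1107.0207.

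[6] F. Foucaud, E. Guerrini, M. Kovše, R. Naserasr, A. Parreau, P. Valicov, Extremal graphs for the identifying code problem, *European J. Combin.* 32 (2011) 628–638.

[7] F. Foucaud, R. Klasing, A. Kosowski, A. Raspaud, On the size of identifying codes in triangle-free graphs, *Discrete Appl. Math.* 160 (2012) 1532–1546.

[8] F. Foucaud, G. Perarnau, Bounds for identifying codes in terms of degree parameters, *Electron. J. Combin.* 19(1) (2012) P32.

[9] S. Gravier, J. Moncel, A. Semri, Identifying codes of cycles, *European J. Combin.* 27 (2006) 767–776.

[10] M. G. Karpovsky, K. Chakrabarty, L. B. Levitin, On a new class of codes for identifying vertices in graphs, *IEEE Trans. Inform. Theory* 44 (1998) 599–611.
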